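\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\AC}{\mathbf{A}}
\newcommand{\BC}{\mathbf{B}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Adel}{\mathrm{Adel}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[On the computability of free abelian categories]
{On the computability of free abelian categories: a short proof}
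\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Posur proved that Adelman's model of the free abelian category of an additive
category $\AC$ is computable abelian as soon as homotopy equations in $\AC$ are
decidable. We give a short, self-contained proof of this theorem, including the
fact that the model is abelian. It rests on the observation that every morphism
of the model is isomorphic to one that is represented by an identity of $\AC$.
The same method yields the universal property of the model and the universal
instance of the snake lemma.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

Any homomorphism of abelian groups is induced by an identity, once its source and
range are realized as suitable subquotients of a single group. For example,
multiplication by $2$ on $\Z$ is isomorphic to the map
$\Z(1,0) \rightarrow \Z^2/\Z(1,-2)$ induced by the identity of $\Z^2$.
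Such a map is easy to factor. Given subgroups $K \subseteq K'$ and
$R \subseteq R'$ of one group, and writing $K/R$ for $K/(K \cap R)$, we change
first the denominator and then the numerator:
\[
  K/R \twoheadrightarrow K/R' \hookrightarrow K'/R'.
\]
We will see that this argument also works in the \emph{free abelian category} of an
additive category $\AC$, whose objects are formal subquotients of objects of $\AC$.

Free abelian categories go back to Peter Freyd \cite[Theorem 4.1]{Freyd}.
Murray Adelman \cite{Adelman} found an explicit model $\Adel(\AC)$, and Sebastian
Posur \cite[Theorem 1.11]{Posur} proved that $\Adel(\AC)$ is computable abelian if
$\AC$ has decidable homotopy equations. The work in this theorem lies in proving,
by explicit constructions, that $\Adel(\AC)$ is abelian.

The direct proofs of abelianness known to us start by verifying matrix formulas for
the kernel and cokernel of an arbitrary morphism, and then need a second argument
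for the remaining axiom. Adelman uses projective and injective objects for it (see
the account in the introduction of \cite{Stein}). Nico Stein
\cite[Section 3.3]{Stein} inverts the morphism from the coimage to the image by an
explicit formula. Posur \cite[Construction 1.8]{Posur} compares an epi with the
cokernel of its kernel, an object described by two $3 \times 3$ matrices.
There is also an indirect route, which builds the free abelian category as an
iterated Freyd category \cite[Theorem 6.1]{Beligiannis}. It relies on Freyd's
theorem on weak kernels, made constructive in \cite{PosurFreyd}, and its result
still has to be compared with Adelman's model (see \cite{EHW} for the case of a ring).

The proof in this paper needs no formula for the kernel or cokernel of an arbitrary
morphism. It consists of two observations:
\begin{enumerate}
  \item a change of denominator is a cokernel, and dually a change of numerator is a
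        kernel (Lemma \ref{lemma:change}),
  \item up to isomorphism, every morphism is a change of denominator followed by a
        change of numerator (Construction \ref{construction:factorization}).
\end{enumerate}
The first involves no direct sums, and the second only the matrix
$\left(\begin{smallmatrix} 1 & \alpha \\ 0 & 1 \end{smallmatrix}\right)$.
A classical criterion, which we reprove in a few lines (Lemma \ref{lemma:criterion}),
then supplies all axioms of an abelian category together with their algorithms.

Several ingredients have precedents. The criterion belongs to the theory of exact
categories in the sense of Puppe \cite{Puppe}, and Freyd applied a criterion of this
kind to Freyd categories \cite[Section 3]{Freyd}. Our argument that a change of
denominator is an epi is the one used for Freyd categories in \cite{Freyd, PosurFreyd}.
The zero objects that we add in (2) occur in Stein's description of the homotopy
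relation \cite[Section 3.1]{Stein}. The matrix in (2) encodes the familiar
factorization of a morphism through its graph, which B\"uhler \cite{Buehler} uses in
a similar spirit to prove that partially abelian exact categories are abelian.
What we believe to be new is the reduction (2) in $\Adel(\AC)$, and the proof that
results from it.

Section \ref{section:proof} contains the complete proof of Posur's theorem
(Theorem \ref{theorem:main}). In Section \ref{section:applications}, which is not
needed for that proof, we use the same lemmata to recover the universal property of
$\Adel(\AC)$ and the universal instance of the snake lemma.
Section \ref{section:outlook} contains concluding remarks.

\section{Factoring morphisms in free abelian categories}\label{section:proof}

We fix an additive category $\AC$. As in \cite{Posur}, the composite
$\alpha \cdot \beta$ means ``first $\alpha$, then $\beta$'', and the rows of a matrix
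correspond to the summands of its source.

\subsection{Adelman categories}

\begin{definition}
  An object of the \textbf{Adelman category} $\Adel(\AC)$ is a pair of morphisms
  \[
    (\rho \mid \gamma) := (r \xrightarrow{\rho} a \xrightarrow{\gamma} c)
  \]
  in $\AC$, with no condition on $\rho \cdot \gamma$. We write $(0 \mid \gamma)$ if
  $r = 0$, and $(\rho \mid 0)$ if $c = 0$. A morphism
  $\{\alpha\}: (\rho \mid \gamma) \rightarrow (\rho' \mid \gamma')$ is given by a
  morphism $\alpha$ between the middle objects, its \textbf{datum}, such that
  \begin{equation}\label{equation:morphism}
    \rho \cdot \alpha = \omega \cdot \rho'
    \qquad \text{and} \qquad
    \alpha \cdot \gamma' = \gamma \cdot \psi
  \end{equation}
  for some \textbf{witnesses} $\omega, \psi$ in $\AC$. Two such morphisms
  $\{\alpha\}, \{\alpha'\}$ are \textbf{equal} if
  \begin{equation}\label{equation:equality}
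    \alpha - \alpha' = \sigma_1 \cdot \rho' + \gamma \cdot \sigma_2
  \end{equation}
  for some $\sigma_1, \sigma_2$ in $\AC$. Morphisms are composed and added by
  composing and adding their data.
\end{definition}

One should think of $(\rho \mid \gamma)$ as a formal subquotient of $a$ with
numerator $\ker(\gamma)$ and denominator $\im(\rho)$.

\begin{remark}[Additivity and duality]
  By \eqref{equation:morphism}, the data that have the form of the right hand side of
  \eqref{equation:equality} constitute an ideal. Hence $\Adel(\AC)$ is an additive
  category with componentwise direct sums. Reversing all arrows swaps the roles of
  $\rho$ and $\gamma$ and identifies $\Adel(\AC)^{\op}$ with $\Adel(\AC^{\op})$, so we
  may argue by duality.
\end{remark}

\subsection{Identities as cokernels and kernels}

\begin{lemma}\label{lemma:change}
  The following holds in $\Adel(\AC)$.
  \begin{enumerate}
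    \item Any morphism of the form
    $\pi = \{\id\}: (\rho \mid \gamma) \rightarrow (\rho' \mid \gamma)$
    is a cokernel of
    \[
      \kappa := \{\rho'\}: (0 \mid \rho' \cdot \gamma) \longrightarrow (\rho \mid \gamma).
    \]
    \item Any morphism of the form
    $\iota = \{\id\}: (\rho \mid \gamma) \rightarrow (\rho \mid \gamma')$
    is a kernel of
    \[
      \lambda := \{\gamma\}: (\rho \mid \gamma') \longrightarrow (\rho \cdot \gamma \mid 0).
    \]
  \end{enumerate}
\end{lemma}
\begin{proof}
  By duality, it suffices to prove (1). The morphism $\kappa$ has witnesses $0$ and
  $\id$, and $\rho' = \id \cdot \rho'$ shows $\kappa \cdot \pi = 0$. Precomposing with
  $\pi$ only replaces the first morphism of the source, which does not occur in
  \eqref{equation:equality}. Thus $\pi$ is an epi.

  Now let $\{\tau\}: (\rho \mid \gamma) \rightarrow (\rho_t \mid \gamma_t)$ satisfy
  $\kappa \cdot \{\tau\} = 0$. Then there are $\sigma_1, \sigma_2, \psi$ with
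  \[
    \rho' \cdot \tau = \sigma_1 \cdot \rho_t + \rho' \cdot \gamma \cdot \sigma_2
    \qquad \text{and} \qquad
    \tau \cdot \gamma_t = \gamma \cdot \psi.
  \]
  For $u := \tau - \gamma \cdot \sigma_2$, these equations read
  \[
    \rho' \cdot u = \sigma_1 \cdot \rho_t
    \qquad \text{and} \qquad
    u \cdot \gamma_t = \gamma \cdot (\psi - \sigma_2 \cdot \gamma_t).
  \]
  So $\{u\}: (\rho' \mid \gamma) \rightarrow (\rho_t \mid \gamma_t)$ is a morphism, and
  $\pi \cdot \{u\} = \{\tau\}$ because $\tau - u = \gamma \cdot \sigma_2$.
\end{proof}

\subsection{Factorizations in Adelman categories}

\begin{construction}[Factorization]\label{construction:factorization}
  Let $\{\alpha\}: A \rightarrow B$ be a morphism in $\Adel(\AC)$ with datum
  $\alpha: a \rightarrow b$. We set
  \[
    N := (0 \rightarrow b \xrightarrow{\id} b), \qquad
    N' := (a \xrightarrow{\id} a \rightarrow 0), \qquad
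    \theta := \begin{pmatrix} \id_a & \alpha \\ 0 & \id_b \end{pmatrix}.
  \]
  Both $A \oplus N$ and $N' \oplus B$ have the middle object $a \oplus b$, of which
  $\theta$ is an automorphism. We may therefore define $\rho, \gamma, \rho', \gamma'$ by
  \[
    A \oplus N = (\rho \mid \gamma), \qquad
    N' \oplus B = (\rho' \cdot \theta \mid \theta^{-1} \cdot \gamma').
  \]
  Then $\{\alpha\}$ is the composite
  \begin{equation}\label{equation:factorization}
    A \xrightarrow[\sim]{\mathrm{incl}} (\rho \mid \gamma)
      \xrightarrow{\{\id\}} (\rho' \mid \gamma)
      \xrightarrow{\{\id\}} (\rho' \mid \gamma')
      \xrightarrow[\sim]{\{\theta\}} N' \oplus B
      \xrightarrow[\sim]{\mathrm{proj}} B,
  \end{equation}
  in which the arrows marked with $\sim$ are isomorphisms. By Lemma \ref{lemma:change},
  this exhibits $\{\alpha\}$ as a cokernel $A \rightarrow (\rho' \mid \gamma)$ followed
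  by a kernel $(\rho' \mid \gamma) \rightarrow B$.
\end{construction}
\begin{proof}[Correctness of the construction]
  The identities of $N$ and $N'$ are zero by \eqref{equation:equality}. So the outer
  arrows of \eqref{equation:factorization} are isomorphisms, inverse to the projection
  onto $A$ and the inclusion of $B$. The arrow $\{\theta\}$ has identities as
  witnesses, and so does its inverse $\{\theta^{-1}\}$.

  Condition \eqref{equation:morphism} holds for every datum if the source is $N$, and
  dually if the range is $N'$. Hence all four entries of $\theta$ are data of morphisms
  between the respective summands, and $\theta$ is also the datum of a morphism
  $A \oplus N \rightarrow N' \oplus B$. Composing it with $\{\theta^{-1}\}$ gives a
  morphism $\{\id\}: (\rho \mid \gamma) \rightarrow (\rho' \mid \gamma')$. This means
  $\rho = \omega \cdot \rho'$ and $\gamma' = \gamma \cdot \psi$ for some $\omega, \psi$,
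  so both arrows $\{\id\}$ in \eqref{equation:factorization} are well-defined. Finally,
  the datum of the composite is the upper right entry of $\theta$, which is $\alpha$.
\end{proof}

\subsection{Computability of Adelman categories}

\begin{lemma}\label{lemma:criterion}
  Let $\CC$ be an additive category in which every morphism can be written as
  $\pi \cdot \iota$, where $\pi$ is a cokernel of some morphism and $\iota$ is a kernel
  of some morphism. Then $\CC$ is abelian.
\end{lemma}
\begin{proof}
  The hypothesis is self-dual, so it suffices to show that every morphism $\varphi$ has
  a kernel, and is a cokernel of this kernel if it is an epi. Write
  $\varphi = \pi \cdot \iota$, with $\pi$ a cokernel of $\kappa$ and $\iota$ a kernel of
  $\lambda$. In the same way, write $\kappa = \pi' \cdot \iota'$, with $\pi'$ a cokernel
  and $\iota'$ a kernel of $\lambda'$:
  \[
    \begin{tikzcd}
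      \bullet \arrow[rr, "\kappa"] \arrow[dr, two heads, "\pi'"'] & &
      \bullet \arrow[rr, "\varphi"] \arrow[dr, two heads, "\pi"'] \arrow[d, "\lambda'"'] & &
      \bullet \arrow[r, "\lambda"] & \bullet \\
      & \bullet \arrow[ur, hook, "\iota'"] & \bullet &
      \bullet \arrow[ur, hook, "\iota"'] & &
    \end{tikzcd}
  \]
  Since $\pi'$ is an epi, $\pi$ is also a cokernel of $\iota'$. Therefore
  $\iota' \cdot \varphi = 0$, and $\lambda'$ factors through $\pi$. If
  $\tau \cdot \varphi = 0$, then $\tau \cdot \pi = 0$ because $\iota$ is a mono. Hence
  $\tau \cdot \lambda' = 0$, and $\tau$ factors uniquely through $\iota'$. So $\iota'$ is
  a kernel of $\varphi$.

  If $\varphi$ is an epi, then $\varphi \cdot \lambda = 0$ forces $\lambda = 0$. Thus
  $\iota$ is an isomorphism, and $\varphi$, like $\pi$, is a cokernel of $\iota'$.
\end{proof}

We understand computability as in \cite[Section 2 and Appendix]{PosurFreyd} and
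\cite{Posur}. An additive category is given by data types for objects and morphisms,
with algorithms for composition, identities, the group structure on morphisms, and finite
direct sums. It is \textbf{computable abelian} if it is abelian and has further
algorithms that
\begin{enumerate}
  \item[(a)] decide the equality of morphisms,
  \item[(b)] construct kernels and cokernels, and the morphisms induced by their
             universal properties,
  \item[(c)] construct, for an epi $\varphi$ and a morphism $\tau$ vanishing on its
             kernel, the \textbf{colift} $u$ with $\varphi \cdot u = \tau$, and dually
             \textbf{lifts} along monos.
\end{enumerate}

\begin{definition}[{cf.\ \cite[Definition 1.10]{Posur}}]\label{definition:homotopy}
  The category $\AC$ has \textbf{decidable homotopy equations} if there is an algorithm
  which, given $\alpha: a \rightarrow b$, $\beta: d \rightarrow b$ and
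  $\gamma: a \rightarrow c$, either finds $\sigma_1, \sigma_2$ with
  $\alpha = \sigma_1 \cdot \beta + \gamma \cdot \sigma_2$ or reports that none exist.
  This condition is self-dual.
\end{definition}

\begin{theorem}[{\cite[Corollary 1.9 and Theorem 1.11]{Posur}}]\label{theorem:main}
  For every additive category $\AC$, the category $\Adel(\AC)$ is abelian. If $\AC$ has
  decidable homotopy equations, it is computable abelian.
\end{theorem}
\begin{proof}
  The first claim follows from Construction \ref{construction:factorization} and
  Lemma \ref{lemma:criterion}. For the second, we read off the algorithms from the proofs
  above.

  The additive structure is computed in $\AC$. Equation \eqref{equation:equality} is a
  homotopy equation, which gives (a). The equations \eqref{equation:morphism} are homotopy
  equations with $c = 0$ or $d = 0$, so witnesses can be computed whenever they are wanted.

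  Construction \ref{construction:factorization} and Lemma \ref{lemma:change} give formulas
  for $\pi, \iota, \kappa, \lambda$ in terms of $\varphi$. The isomorphisms in
  \eqref{equation:factorization} have explicit inverses. So a colift along $\pi$ is found by
  solving one homotopy equation and forming $\tau - \gamma \cdot \sigma_2$, and dually for
  a lift along $\iota$. In the notation of Lemma \ref{lemma:criterion}, the kernel $\iota'$
  of $\varphi$ is obtained by factoring twice, and its induced morphisms are lifts along
  $\iota'$. If $\varphi$ is an epi, then $\iota^{-1}$ is the lift of the identity along
  $\iota$, and a colift along $\varphi$ is $\iota^{-1}$ followed by the colift along $\pi$.
  Together with the dual algorithms, this gives (b) and (c).
\end{proof}

\begin{remark}
  In the situation of Definition \ref{definition:homotopy}, $\alpha$ is always the datum of
  a morphism $(0 \mid \gamma) \rightarrow (\beta \mid 0)$, and this morphism is zero exactly
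  if the homotopy equation is solvable. So the converse of the second claim holds as well,
  provided that a positive answer in (a) comes with $\sigma_1, \sigma_2$, as it does in
  constructive mathematics.
\end{remark}

\section{The universal property and the snake lemma}\label{section:applications}

We give two further uses of Lemma \ref{lemma:change}. Both results are known. The first
one shows that the category in Theorem \ref{theorem:main} is indeed the free abelian
category of $\AC$.

\subsection{The universal property}

Let $\Emb: \AC \rightarrow \Adel(\AC)$ be the functor
$a \mapsto (0 \rightarrow a \rightarrow 0)$.

\begin{theorem}[{\cite[Theorem 1.14]{Adelman}}]\label{theorem:universal}
  For every additive functor $F$ from $\AC$ to an abelian category $\BC$, there is an exact
  functor $\widehat{F}: \Adel(\AC) \rightarrow \BC$ with $\widehat{F} \circ \Emb \simeq F$.
  Any two such functors are naturally isomorphic.
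\end{theorem}
\begin{proof}
  For $A = (\rho \mid \gamma)$, put $K := \ker(F\gamma)$, $R := \im(F\rho)$, and
  \[
    \widehat{F}(A) := \im\big( \ker(F\gamma) \rightarrow \coker(F\rho) \big)
    \simeq K/(K \cap R).
  \]
  This definition is self-dual. Let $K', R'$ belong to a second object
  $(\rho' \mid \gamma')$. If $\alpha$ satisfies \eqref{equation:morphism}, then $F\alpha$
  maps $K$ into $K'$ and $R$ into $R'$. If moreover $\{\alpha\} = 0$, it maps $K$ into $R'$.
  So $\widehat{F}$ is an additive functor, and $\widehat{F} \circ \Emb \simeq F$.

  In Lemma \ref{lemma:change}(1), $\widehat{F}(\pi)$ is the projection
  $K/(K \cap R) \rightarrow K/(K \cap R')$. It is a cokernel of $\widehat{F}(\kappa)$,
  because $F\rho'$ maps $\ker(F(\rho' \cdot \gamma))$ onto $K \cap R'$. Dually,
  $\widehat{F}$ preserves the kernels of Lemma \ref{lemma:change}(2). Hence, if we apply
  $\widehat{F}$ to the diagram in the proof of Lemma \ref{lemma:criterion}, formed with
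  Construction \ref{construction:factorization}, the argument given there shows that
  $\widehat{F}(\iota')$ is a kernel of $\widehat{F}(\varphi)$. So $\widehat{F}$ preserves
  all kernels, and dually all cokernels.

  For uniqueness, let $a$ be the middle object of $A$ and consider the square
  \[
    \begin{tikzcd}
      (0 \mid \gamma) \arrow[r, hook] \arrow[d, two heads] & \Emb(a) \arrow[d, two heads] \\
      A \arrow[r, hook] & (\rho \mid 0)
    \end{tikzcd}
  \]
  in which all data are identities. By Lemma \ref{lemma:change}, the top arrow is a kernel of
  $\Emb(\gamma)$, the right arrow is a cokernel of $\Emb(\rho)$, and $A$ is the image of their
  composite. An exact functor $G$ with $G \circ \Emb \simeq F$ therefore satisfies
  $G(A) \simeq \widehat{F}(A)$. This isomorphism is natural, since the datum of a morphism
  induces a morphism between the corresponding squares.
\end{proof}

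\subsection{The universal snake}

In \cite[Lemma 2.7 and Computation 2.8]{Posur}, the exactness of the universal instance of
the snake lemma is established by solving homotopy equations between matrices. It can also be
read off from Lemma \ref{lemma:change}.

\begin{lemma}
  For morphisms $a \xrightarrow{\alpha} b \xrightarrow{\beta} c \xrightarrow{\gamma} d$ in
  $\AC$, the following sequence in $\Adel(\AC)$ is exact:
  \[
    (0 \mid \alpha \cdot \beta) \xrightarrow{\{\alpha\}}
    (0 \mid \beta) \xrightarrow{\{\id\}}
    (\alpha \mid \beta \cdot \gamma) \xrightarrow{\{\beta\}}
    (\alpha \cdot \beta \mid \gamma) \xrightarrow{\{\id\}}
    (\beta \mid 0) \xrightarrow{\{\gamma\}}
    (\beta \cdot \gamma \mid 0).
  \]
\end{lemma}
\begin{proof}
  The second arrow factors as
  $(0 \mid \beta) \rightarrow (\alpha \mid \beta) \rightarrow (\alpha \mid \beta \cdot \gamma)$.
  By Lemma \ref{lemma:change}, the first factor is a cokernel of the first arrow, and the second
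  factor is a kernel of
  $\{\beta\}: (\alpha \mid \beta \cdot \gamma) \rightarrow (\alpha \cdot \beta \mid 0)$.
  The latter morphism is the third arrow followed by the mono
  $\{\id\}: (\alpha \cdot \beta \mid \gamma) \rightarrow (\alpha \cdot \beta \mid 0)$.
  This proves exactness at the second and third object. Exactness at the fourth and fifth
  object is dual.
\end{proof}

For $\alpha \cdot \beta \cdot \gamma = 0$, this is the snake sequence of
\cite[Figure 1]{Posur}, whose middle arrow is Dowker's description \cite{Dowker} of the
connecting homomorphism. Theorem \ref{theorem:universal} carries it to every abelian category.

\section{Conclusion and outlook}\label{section:outlook}

In our proof of Theorem \ref{theorem:main}, only one universal property is checked by
calculation, namely that of Lemma \ref{lemma:change}(1). All kernels, cokernels, lifts and
colifts are derived from it.

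The basic operation of the resulting algorithms is the image. Written out, Construction
\ref{construction:factorization} says that the image of
$\{\alpha\}: (r_a \xrightarrow{\rho_a} a \xrightarrow{\gamma_a} c_a) \rightarrow
(r_b \xrightarrow{\rho_b} b \xrightarrow{\gamma_b} c_b)$ is
\[
  \Big( a \oplus r_b
  \xrightarrow{\left(\begin{smallmatrix} \id_a & -\alpha \\ 0 & \rho_b \end{smallmatrix}\right)}
  a \oplus b
  \xrightarrow{\left(\begin{smallmatrix} \gamma_a & 0 \\ 0 & \id_b \end{smallmatrix}\right)}
  c_a \oplus b \Big).
\]
It has two summands in each position, where the cokernel of the kernel in
\cite[Construction 1.8]{Posur} has three. On the other hand, factoring twice produces a kernel
with middle object $a \oplus r_b \oplus a$, where \cite[Construction 1.7]{Posur} needs only
$a \oplus r_b$. An implementation may therefore do best to combine the image above with the
known formulas for kernels and cokernels.

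\end{document}
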